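\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\sous}{\curvearrowleft}
\newcommand{\graft}[1]{\leftarrow_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Free pre-Lie algebras are free Lie algebras:\\ a proof by cutting at one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short elementary proof that the pre-Lie operad is a free
  Lie algebra in the category of $\sym$-modules, and hence that free
  pre-Lie algebras are free as Lie algebras. It consists in cutting a
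  labelled rooted tree at the vertex $1$ in two ways. The trees in
  which this vertex is a leaf give a basis of the space of generators.
\end{abstract}

\section*{Introduction}

A bilinear product $\sous$ on a vector space is called pre-Lie when
the associator
\begin{equation}
  (x \sous y) \sous z - x \sous (y \sous z)
\end{equation}
is symmetric in $y$ and $z$. The commutator $[x,y]=x\sous y-y\sous x$
is then a Lie bracket. Chapoton and Livernet \cite{CL} showed that free
pre-Lie algebras are spanned by rooted trees, the product being given
by grafting.

In characteristic zero, the Lie algebra underlying a free pre-Lie
algebra is free. Foissy \cite{foissy} proved this for one generator, by
showing that the Connes--Kreimer Hopf algebra is a cofree coalgebra and
dualizing; his argument extends to any number of generators. Chapoton
\cite{chapoton} proved the functorial form of the statement: the
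$\sym$-module $W$ of rooted trees is isomorphic, as a Lie algebra, to
$\lie\circ X$, where $X=W/[W,W]$. He computed the homology of $W$ by
means of its enveloping algebra and two spectral sequences.

Other proofs have followed. Bergeron and Livernet \cite{BL} find the
leading terms of all Lyndon bracketings of the trees whose root is
smaller than its children. Dotsenko \cite{grobner} uses a Gr\"obner
basis of the pre-Lie operad, certified on the Koszul dual operad. In
\cite{revisited} he obtains a finer theorem, which identifies $X$ with
the free operad on cyclic Lie elements, from a filtration by bimodules
and a dimension count.

The aim of this article is to prove Chapoton's theorem from two
observations on a tree with vertices $1,\dots,n$. Cutting \emph{one}
branch at the vertex $1$ shows that, modulo brackets, every tree is a
combination of trees in which $1$ is a leaf. Cutting \emph{all} the
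branches at the vertex $1$ shows that these trees are so few that the
generators have no room to satisfy a relation. The proof needs no
homology, enveloping algebra, monomial order or Lyndon basis, and not
even Cayley's formula. The only special fact about free Lie algebras
that it uses is $\dim\lie(k)=(k-1)!$.

\medskip

Several ingredients have precedents. The general plan, a surjection
from a free algebra followed by a comparison of generating series, is
that of the last section of \cite{chapoton}, and it is also followed in
\cite{brace,revisited}. An induction on the number of children of the
\emph{root} appears in \cite{CL} and \cite{brace}. We count instead the
children of a vertex with a fixed label, which controls both halves of
the commutator at once. This choice was suggested by Kozlov's shelling
of the complex of directed forests \cite{kozlov}, which is also
organized around one vertex and in which the number $(n-1)^{n-1}$ also
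occurs. Grafting a whole forest on one vertex is the operation behind
the natural growth used in \cite{foissy}.

Sections \ref{sec:notations} and \ref{sec:W} contain only definitions
and standard facts. The whole proof is in Sections \ref{sec:cuts} and
\ref{sec:free}. Section \ref{sec:X} draws some consequences for $X$,
including the relation with the anticyclic structure found in
\cite{chapoton}. The filtration of $X$ constructed there is a separate
result, which we neither use nor reprove.

\section{Conventions on $\sym$-modules}
\label{sec:notations}

The ground field $\kk$ has characteristic zero. The material of this
section can be found in \cite{BLL,LV}.

An $\sym$-module $P$ assigns a vector space $P(I)$ to each finite set
$I$, functorially with respect to bijections. It is determined by the
$\sym_n$-modules $P(n)=P(\{1,\dots,n\})$. These will always be
finite-dimensional, and we put
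\begin{equation}
  f_P=\sum_{n\geq 0}\dim P(n)\,\frac{x^n}{n!}.
\end{equation}
For real power series, $f\leq g$ means that the inequality holds for
each coefficient.

When $Q(\emptyset)=0$, the composition $P\circ Q$ is defined by a sum
over the set partitions $\pi$ of $I$:
\begin{equation}
  (P\circ Q)(I)=\bigoplus_{\pi} P(\pi)\otimes\bigotimes_{J\in\pi}Q(J).
\end{equation}
Its generating series is $f_P(f_Q)$.

A Lie algebra in $\sym$-modules is an $\sym$-module $L$ with natural
brackets $L(J)\otimes L(K)\to L(J\sqcup K)$ that are antisymmetric and
satisfy the Jacobi identity. Let $\lie(k)$ be the multilinear part of
the free Lie algebra on $k$ letters. If $Q(\emptyset)=0$, the free Lie
algebra on $Q$ is $\lie\circ Q$: any morphism of $\sym$-modules $Q\to L$
extends uniquely to a morphism of Lie algebras $\lie\circ Q\to L$.
Since $\dim\lie(k)=(k-1)!$ for $k\geq 1$ (see \cite{reutenauer}), we have
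\begin{equation}
  \label{serie_lie}
  f_{\lie\circ Q}=\sum_{k\geq 1}\frac{f_Q^{\,k}}{k}=-\log(1-f_Q).
\end{equation}

\subsection{Passing to vector spaces}

For a vector space $V$ of any dimension, put
\begin{equation}
  P(V)=\bigoplus_{n\geq 0}P(n)\otimes_{\sym_n}V^{\otimes n}.
\end{equation}
The functor $P\mapsto P(V)$ takes Lie algebras in $\sym$-modules to
ordinary Lie algebras. It takes $\lie\circ Q$ to the free Lie algebra
on the vector space $Q(V)$.

\section{The Lie algebra $W$ of rooted trees}
\label{sec:W}

By a tree on a non-empty finite set $I$ we always mean a rooted tree
whose vertices are the elements of $I$. The children of a vertex are
its neighbours lying farther from the root. A \textbf{leaf} is a vertex
without children; thus the root is a leaf only when $|I|=1$. A forest
on $I$ is a partition of $I$ together with a tree on each block. There
is one forest on the empty set.

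Let $W(I)$ have the trees on $I$ as a basis, with $W(\emptyset)=0$. By
the exponential formula, the exponential generating series of forests
is $e^{f_W}$.

Let $s$ and $t$ be trees on disjoint sets $J$ and $K$. For $v\in J$,
write $s\graft{v}t$ for the tree on $J\sqcup K$ obtained by making the
root of $t$ a new child of $v$. Put
\begin{equation}
  s\sous t=\sum_{v\in J}s\graft{v}t.
\end{equation}
By \cite[Th.~1.9 and Cor.~1.10]{CL}, this product is pre-Lie, $W$ is
the pre-Lie operad, and $W(V)$ is the free pre-Lie algebra on $V$. In
particular $W$ is a Lie algebra in $\sym$-modules, with
\begin{equation}
  \label{bracket}
  [s,t]=\sum_{v\in J}s\graft{v}t-\sum_{v\in K}t\graft{v}s.
\end{equation}

The brackets span a sub-$\sym$-module $[W,W]$, and we define
\begin{equation}
  X=W/[W,W].
\end{equation}
This is the first homology of the Lie algebra $W$, so it is the
$\sym$-module called $X$ in \cite{chapoton}. By Maschke's theorem, the
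projection $W\to X$ has a section which is a morphism of $\sym$-modules.

\section{Two ways of cutting a tree}
\label{sec:cuts}

For $n\geq 1$, let $A_n$ be the set of trees on $\{1,\dots,n\}$ in which
the vertex $1$ is a leaf, and put
\begin{equation}
  a=\sum_{n\geq 1}|A_n|\,\frac{x^n}{n!}.
\end{equation}

We first cut one branch at the vertex $1$.

\begin{lemma}
  \label{one_branch}
  The classes of the trees of $A_n$ span $X(n)$. Hence $f_X\leq a$.
\end{lemma}

\begin{proof}
  Let $u$ be a tree on $\{1,\dots,n\}$ in which $1$ has $c$ children. We
  show by induction on $c$ that the class of $u$ lies in the span of
  the classes of $A_n$. If $c=0$, then $u\in A_n$. Otherwise, cut the
  edge from $1$ to one of its children. This writes $u=s\graft{1}t$,
  for trees $s$ on $J\ni 1$ and $t$ on $K$, and (\ref{bracket}) becomes
  \begin{equation}
    u=[s,t]-\sum_{v\in J\setminus\{1\}}s\graft{v}t+\sum_{v\in K}t\graft{v}s.
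  \end{equation}
  In each tree of the two sums, the new edge gives a child to a vertex
  $v\neq 1$. So $1$ has the same $c-1$ children as in $s$, and the
  induction hypothesis applies.
\end{proof}

We now cut all the branches at the vertex $1$.

\begin{lemma}
  \label{all_branches}
  We have $f_W=-\log(1-a)$.
\end{lemma}

\begin{proof}
  In a tree on $\{1,\dots,n\}$, cut all the edges from $1$ to its
  children. We obtain a tree on a subset $J\ni 1$, in which $1$ is a
  leaf, and a forest on the complement of $J$. This is a bijection onto
  the set of such pairs: the inverse makes every root of the forest a
  child of $1$. If $F_m$ is the number of forests on $m$ vertices, then
  \begin{equation}
    \dim W(n)=\sum_{k=1}^{n}\binom{n-1}{k-1}\,|A_k|\,F_{n-k},
  \end{equation}
  that is, $f_W'=a'\,e^{f_W}$. Hence $a'=f_W'\,e^{-f_W}$. As $a$ and
  $f_W$ have no constant term, integration gives $a=1-e^{-f_W}$.
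\end{proof}

\section{Freeness from a dimension bound}
\label{sec:free}

Choose any section $X\to W$ in the category of $\sym$-modules, and let
$\theta:\lie\circ X\to W$ be the morphism of Lie algebras that extends it.

\begin{theorem}
  \label{main}
  The map $\theta$ is an isomorphism of Lie algebras in $\sym$-modules
  from $\lie\circ X$ to $W$.
\end{theorem}

\begin{corollary}
  Let $V$ be a vector space. The Lie algebra underlying the free
  pre-Lie algebra $W(V)$ is isomorphic, naturally in $V$, to the free
  Lie algebra on $X(V)$.
\end{corollary}

\begin{proof}
  The space $W(I)$ is spanned by the image of the section and by the
  brackets $[W(J),W(K)]$, where $I=J\sqcup K$ with $J$ and $K$
  non-empty. By induction on $|I|$, the map $\theta$ is therefore
  surjective. Now
  \begin{equation}
    \label{squeeze}
    f_W\;\leq\; f_{\lie\circ X}\;=\;-\log(1-f_X)\;\leq\;-\log(1-a)\;=\;f_W.
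  \end{equation}
  The first inequality is the surjectivity of $\theta$, and the next
  equality is (\ref{serie_lie}). The second inequality holds because
  $0\leq f_X\leq a$ by Lemma \ref{one_branch} and $-\log(1-x)$ has
  non-negative coefficients. The last equality is Lemma
  \ref{all_branches}.

  So $(\lie\circ X)(n)$ and $W(n)$ have the same finite dimension for
  every $n$, and the surjection $\theta$ is bijective. The corollary
  follows by applying the functor $P\mapsto P(V)$ to $\theta$.
\end{proof}

\section{Consequences for $X$}
\label{sec:X}

\begin{proposition}
  \label{basis}
  For $n\geq 1$, the classes of the trees in which $1$ is a leaf form a
  basis of $X(n)$. The dimension of $X(n)$ is $(n-1)^{n-1}$, with $0^0=1$.
\end{proposition}

\begin{proof}
  Equality holds throughout (\ref{squeeze}), so $f_X=a$ and the spanning
  family of Lemma \ref{one_branch} is a basis. For $n\geq 2$, an element
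  of $A_n$ is a tree on $\{2,\dots,n\}$ together with one of its $n-1$
  vertices, the parent of $1$. By Cayley's formula there are
  $(n-1)^{n-2}$ trees on $\{2,\dots,n\}$.
\end{proof}

Remark: the set $A_n$ is not stable under $\sym_n$ for $n\geq 2$, but it
leads to a canonical section. For each $i$, the proposition gives a
unique linear section $\sigma_i:X(n)\to W(n)$ whose image is spanned by
the trees in which $i$ is a leaf. By uniqueness
$g\sigma_ig^{-1}=\sigma_{g(i)}$ for $g\in\sym_n$. Hence
$\frac1n\sum_i\sigma_i$ is an equivariant section.

\bigskip

We end with the action of the symmetric groups. Let $Z_P$ be the sum of
the Frobenius characteristics of the modules $P(n)$, and let $p_1$ be
the first power sum.

The pre-Lie operad is anticyclic, so the action of $\sym_n$ on $W(n)$
extends to $\sym_{n+1}$. Write $\widehat{W}(n+1)$ for the resulting
$\sym_{n+1}$-module, $n\geq 1$. Restriction gives
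$\partial_{p_1}Z_{\widehat{W}}=Z_W$, and it is proved in
\cite[Eq.~(50)]{anticyclic} that
\begin{equation}
  \label{anti}
  Z_W\,(1+Z_{\widehat{W}})=p_1\,(1+Z_W+Z_W^2).
\end{equation}
The second identity below is due to Chapoton \cite{chapoton}, who
obtained it by expanding both sides in power sums.

\begin{proposition}
  We have
  \begin{equation}
    Z_X=1-p_1/Z_W
    \qquad\text{and}\qquad
    Z_X-p_1=(p_1\partial_{p_1}-\operatorname{Id})\,Z_{\widehat{W}}.
  \end{equation}
  Thus, for $n\geq 2$, the module $X(n)$ is isomorphic to the tensor
  product of $\widehat{W}(n)$ with the reflection module of $\sym_n$.
\end{proposition}

\begin{proof}
  For $n\geq 0$, let $S(n)$ and $T(n)$ be the trivial and the regular
  representation of $\sym_n$. The Poincar\'e--Birkhoff--Witt theorem
  gives $S\circ\lie\simeq T$, so $S\circ W\simeq T\circ X$ by Theorem
  \ref{main}. A tree is a root together with a forest, whence
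  \begin{equation}
    Z_W=p_1\,Z_{S\circ W}=p_1\,Z_{T\circ X}=\frac{p_1}{1-Z_X}.
  \end{equation}
  This is the first identity. Dividing (\ref{anti}) by $Z_W$ now gives
  $1+Z_{\widehat{W}}=(1-Z_X)+p_1+p_1Z_W$, which is the second identity
  because $Z_W=\partial_{p_1}Z_{\widehat{W}}$. Finally, the operator
  $p_1\partial_{p_1}-\operatorname{Id}$ multiplies the value of a
  character at a permutation by the number of fixed points minus one,
  and this factor is the character of the reflection module.
\end{proof}

\end{document}
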